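\documentclass[12pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\T{{\mathcal T}}
\def\Se{{\mathcal S}}
\def\F{{\mathcal F}}
\def\mf{{\rm mf}}
\def\ins{{\rm ins}}
\def\cl{{\rm cl}}

\begin{document}

\centerline{\large\bf A SHORT PROOF OF THE LIU--THOMAS THEOREM}
\smallskip
\centerline{\large\bf ON EXCLUDED SUBDIVISIONS}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
\noindent
Fix a graph $H$ of maximum degree $d$. What does a graph with no $H$-subdivision look like, relative to a tangle of large order? Liu and Thomas showed that, once a bounded number of vertices is deleted, either every vertex can be separated from the tangle by fewer than $d$ vertices, or the graph is nearly drawn in a surface in a manner impossible for $H$. We give a short proof of their theorem, including its form with prescribed branch vertices. The original proof controls the paths leaving a vortex by means of the unique linkage theorem and a tree-width estimate. We replace both by Menger's theorem, the choice of an innermost cycle, and a count of overlapping intervals.
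\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are allowed. Robertson and Seymour~\cite{rs16} proved that graphs excluding a fixed minor are clique-sums of graphs that can nearly be drawn in a surface of bounded genus. Grohe and Marx~\cite{gm} extended this to excluded subdivisions by also allowing pieces in which all but boundedly many vertices have bounded degree. Erde and Wei{\ss}auer~\cite{ew} found a short derivation of that extension. It gives neither the optimal degree bound nor the restriction on the embedding that we describe next.

For a graph $H$ that can be drawn in a surface $\Sigma$, let $\mf(H,\Sigma)$ be the least $t$ such that, in some drawing of $H$ in $\Sigma$, there are $t$ regions that together are incident with all vertices of degree at least four. Dvo\v{r}\'ak~\cite{d} used this parameter to restrict the nearly drawn pieces. Liu and Thomas~\cite{lt} then obtained the optimal degree bound, relative to a tangle $\T$. A vertex $v$ is {\em $d$-free} in $\T$ if no $(A,B)\in\T$ of order less than $d$ has $v\in V(A)-V(B)$. The remaining terms are defined in Section~\ref{sec:tangles}.

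\begin{theorem}[{\cite[Theorem 6.8]{lt}}]\label{main}
For all positive integers $d,h$ there are integers $\theta,\kappa,\rho,\xi,g\ge0$ with the following property. Let $H$ have $h$ vertices and maximum degree at most $d$, let $\T$ be a tangle of order at least $\theta$ in a graph $G$, and let $X\subseteq V(G)$. Suppose that $d\ge4$ and that no $H$-subdivision in $G$ has all its branch vertices of degree at least four in $X$. Then for some $Z\subseteq V(G)$ with $|Z|\le\xi$, either
\begin{enumerate}
\item no vertex of $X-Z$ is $d$-free in $\T-Z$, or
\item $G-Z$ has a $(\T-Z)$-central segregation $\Se_1\cup\Se_2$, properly arranged in a surface $\Sigma$ of genus at most $g$, where $|\bar\Omega|\le3$ for all $(S,\Omega)\in\Se_1$, the set $\Se_2$ consists of at most $\kappa$ $\rho$-vortices, and either
\begin{enumerate}
\item $H$ cannot be drawn in $\Sigma$, or
\item $H$ can be drawn in $\Sigma$, $\mf(H,\Sigma)\ge2$, and there is $\Se_2'\subseteq\Se_2$ with $|\Se_2'|\le\mf(H,\Sigma)-1$ such that each vertex of $X-Z$ that is $d$-free in $\T-Z$ lies in $V(S)-\bar\Omega$ for some $(S,\Omega)\in\Se_2'$.
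\end{enumerate}
\end{enumerate}
Moreover, for every $d\ge1$, outcome 1 holds if $\T$ controls a $K_{\lfloor 3dh/2\rfloor}$-minor and no $H$-subdivision in $G$ has all its branch vertices in $X$.
\end{theorem}

The case $X=V(G)$ is \cite[Theorem 1.3]{lt}. Our aim is a simpler proof of Theorem~\ref{main}. We keep the plan of \cite{d,lt} and start from the same form of the excluded minor theorem. The $d$-free vertices are gathered into a few distant vortices. Each vortex either loses them all when a bounded set is deleted, or supplies the branch vertices needed in one region of a drawing of $H$.

The difficulty is that the paths leaving these branch vertices may return to the vortex many times, and may finally leave it in an interleaved order. Liu and Thomas first fix the ends of the paths and reroute them by a theorem of Kawarabayashi, Norin, Thomas and Wollan~\cite{kntw}, which rests on the unique linkage theorem~\cite{rs21}. They then exclude interleaving by constructing a large complete minor in a graph of small tree-width.

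We observe that it does not matter which path reaches which end, as long as the order is examined only after the rerouting. Menger's theorem therefore suffices for the rerouting, and the bound on interleaving comes straight from the definition of a vortex. By following the same paths far beyond the vortex we also obtain the connectivity needed to join them up in the surface. Thus a single packing lemma, about stars, serves both when $\T$ controls a large complete minor and when it does not. We need no Erd\H{o}s--P\'osa theorem for spiders, no special drawing of $H$, and no repair of the drawing after a vortex is enlarged.

Section~\ref{sec:tangles} contains the definitions. In Section~\ref{sec:stars} we prove the packing lemma and settle the case of a complete minor. Section~\ref{sec:taming} contains the new argument. Section~\ref{sec:surfaces} collects the tools for surfaces, and Section~\ref{sec:proof} completes the proof.

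\section{Tangles and minors}\label{sec:tangles}

A {\em separation} of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $G$. Its {\em order} is $|V(A\cap B)|$. A set $\T$ of separations of order less than $\theta$ is a {\em tangle of order $\theta$} if
\begin{itemize}
\item[(T1)] it contains $(A,B)$ or $(B,A)$ whenever $(A,B)$ has order less than $\theta$;
\item[(T2)] $A_1\cup A_2\cup A_3\ne G$ whenever $(A_i,B_i)\in\T$ for $i=1,2,3$;
\item[(T3)] $V(A)\ne V(G)$ whenever $(A,B)\in\T$.
\end{itemize}
We use the following standard facts~\cite{rs10}. If $\theta\ge3$ and $(A,B)\in\T$, then $\T$ contains every separation $(A',B')$ of order less than $\theta$ with $V(A')\subseteq V(A)$. If $|Z|<\theta$, the separations $(A-Z,B-Z)$ with $(A,B)\in\T$ and $Z\subseteq V(A\cap B)$ form a tangle $\T-Z$ of order $\theta-|Z|$ in $G-Z$. By (T1) and (T2), it contains $(A-Z,B-Z)$ for every $(A,B)\in\T$ with $|V(A\cap B)-Z|<\theta-|Z|$. Hence deleting vertices creates no new $d$-free vertex, provided the order of the tangle stays at least $d$.

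For $U\subseteq V(G)$, let $r(U)$ be the least order of a separation $(A,B)\in\T$ with $U\subseteq V(A)$, or $\theta$ if there is none. Then $r$ is the rank function of a matroid~\cite[Section~12]{rs10}. Its independent sets are called {\em free}, and we write $\cl$ for its closure operator.

A {\em $G'$-minor} of $G$ assigns disjoint connected subgraphs of $G$, the {\em branch sets}, to the vertices of $G'$, and distinct edges $\alpha(e)$ to the edges $e$ of $G'$. The edge $\alpha(e)$ lies in no branch set and joins the branch sets of the ends of $e$. The tangle $\T$ {\em controls} the minor if no $(A,B)\in\T$ of order less than $|V(G')|$ has all vertices of a branch set in $A$. A tangle $\T'$ of order $\theta'$ in $G'$ is {\em conformal} with $\T$ if $\T$ contains every separation $(A,B)$ of order less than $\theta'$ for which some $(A',B')\in\T'$ has $E(A')=\alpha^{-1}(E(A))$.

\begin{lemma}\label{conformal}
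Let $\T'$ be conformal with $\T$, and let each vertex of $G'$ belong to its own branch set. For every $(A,B)\in\T$ of order less than $\theta'$ there is $(A',B')\in\T'$ of no larger order with $V(A)\cap V(G')\subseteq V(A')$.
\end{lemma}

\begin{proof}
Let $A'$ consist of the edges $\alpha^{-1}(E(A))$ and the vertices whose branch sets meet $A$, and define $B'$ likewise. A branch set meeting both $A$ and $B$ meets $A\cap B$, so the order does not increase. If $(B',A')\in\T'$, then $(B,A)\in\T$, contrary to (T2).
\end{proof}

A {\em society} $(S,\Omega)$ is a graph $S$ with a cyclic order $\Omega$ on a set $\bar\Omega\subseteq V(S)$. It is a {\em $\rho$-vortex} if, however $\bar\Omega$ is split into two intervals, $S$ has at most $\rho$ disjoint paths between them. This property survives the deletion of vertices.

A {\em segregation} of $G$ is a set $\Se$ of societies whose graphs are edge-disjoint and have union $G$, such that $V(S\cap S')\subseteq\bar\Omega\cap\bar\Omega'$ for distinct members $(S,\Omega)$ and $(S',\Omega')$. We call the elements of the sets $\bar\Omega$ {\em nodes}. The segregation is {\em $\T$-central} if there are no $(S,\Omega)\in\Se$ and $(A,B)\in\T$ of order at most $\theta/2$ with $B\subseteq S$.

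Surfaces are compact, connected and without boundary. An {\em arrangement} of $\Se$ in a surface places the nodes at distinct points and gives each society a closed disk, with its nodes on the boundary in their cyclic order. Two disks may meet only in common nodes of their societies. The arrangement is {\em proper} if the societies with more than three nodes have pairwise disjoint disks.

The next proof is the sweeping argument of \cite[Lemma 6.4]{lt}.

\begin{lemma}\label{central}
Let $\T$ have order $\theta\ge2\rho+2$, and let $\Se$ be a segregation of $G$ into $\rho$-vortices. If no $(A,B)\in\T$ of order at most $2\rho+1$ has all the nodes in $A$, then $\Se$ is $\T$-central.
\end{lemma}

\begin{proof}
Suppose that $(A,B)\in\T$ has order at most $\theta/2$ and $B\subseteq S$, where $(S,\Omega)\in\Se$. By \cite[(8.1)]{rs9}, $S$ is the union of edge-disjoint subgraphs $S_1,\dots,S_n$ such that $S_i$ contains the $i$-th of the $n$ nodes of $S$, and $S_1\cup\dots\cup S_i$ shares at most $\rho$ vertices with $S_{i+1}\cup\dots\cup S_n$. (If $\bar\Omega=\emptyset$, take $n=1$ and $S_1=S$.) At most $2\rho+1$ vertices of $S_i$ are nodes or lie in another $S_j$. So there is a separation $(S_i,R_i)$ of order at most $2\rho+1$ with all nodes in $R_i$, and by hypothesis it belongs to $\T$.

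Put $A_i=A\cup S_1\cup\dots\cup S_i$ and $B_i=B\cap(S_{i+1}\cup\dots\cup S_n)$. Then $(A_i,B_i)$ is a separation of order at most $\theta/2+\rho<\theta$. Since $A_{i-1}\cup S_i\cup B_i=G$, induction and (T2) give $(A_i,B_i)\in\T$ for all $i$. But $A_n=G$, contrary to (T3).
\end{proof}

\section{Finding disjoint stars}\label{sec:stars}

A {\em $d$-star} is a tree on $d$ vertices with a designated {\em head} adjacent to all the others. A family of stars is {\em free} if its members are disjoint and the union of their vertex sets is free.

The following lemma is essentially \cite[Theorem 3.4]{lt}, which is derived there from \cite[(7.2)]{rs23} by way of a theorem of Marx and Wollan~\cite{mw}. The matroid gives a direct proof in the spirit of those results.

\begin{lemma}\label{stars}
Let $n,d\ge1$, let $\T$ be a tangle in $G$ of order greater than $(nd)^{d+1}+d$, and let $X\subseteq V(G)$. Either there is a free family of $n$ $d$-stars with heads in $X$, or there is a set $Z$ of at most $(nd)^{d+1}$ vertices such that no vertex of $X-Z$ is $d$-free in $\T-Z$. If $n=1$, we may take $Z=\emptyset$.
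\end{lemma}

\begin{proof}
Let $F$ be a flat of rank less than $nd$, and let $\partial F$ be the set of its vertices that have a neighbor outside $F$. Choose $(A,B)\in\T$ of order $r(F)$ with $F\subseteq V(A)$. Then $r(V(A))\le r(F)$, so $V(A)=F$ and $\partial F\subseteq V(A\cap B)$. Hence the separation $(G[F],B_F)$ whose sides meet in $\partial F$ belongs to $\T$, and $|\partial F|=r(F)$.

Take a maximal free family of $d$-stars with heads in $X$. Let $U$ be its vertex set and let $k=|U|$. We may assume that $k+d\le nd$. Generate a family $\F$ of flats as follows, starting with $\cl(U)$. For each $F\in\F$ and each $z\in\partial F$, choose one neighbor $z_F\notin F$ of $z$, and add $\cl(F\cup\{z_F\})$ to $\F$ if its rank is less than $k+d$. For $0\le i<d$ there are at most $(nd)^i$ members of rank $k+i$. So $Z=\bigcup_{F\in\F}\partial F$ has at most $(nd)^{d+1}$ elements. If $n=1$, then $k=0$ and $Z=\emptyset$.

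Let $v\in X-Z$, and let $F^*$ be the flat spanned by $U$, $v$ and the neighbors of $v$. We claim that $r(F^*)<k+d$. If $v\in\cl(U)$, then $F^*=\cl(U)$ because $v\notin Z$. Otherwise $U\cup\{v\}$ is free, and if the claim failed we could extend it by $d-1$ neighbors of $v$ to a free set, contrary to maximality.

Choose $F\in\F$ maximal with $F\subseteq F^*$. Then $z_F\notin F^*$ for all $z\in\partial F$, so $\partial F\subseteq\partial F^*\cap Z$. As $|\partial F|\ge k$, we have $|\partial F^*-Z|<d$. Since $v\in F^*-\partial F^*$, the separation $(G[F^*]-Z,B_{F^*}-Z)$ shows that $v$ is not $d$-free in $\T-Z$.
\end{proof}

We quote the linkage lemma for complete minors in its general form, which disregards the edges inside $U$. This is convenient when $H$ has loops.

\begin{theorem}[{\cite[(5.3), (5.4)]{rs13}}]\label{cliquelink}
Let $U\subseteq V(G)$, let $k\ge\lfloor3|U|/2\rfloor$, and let $G_1,\dots,G_k$ be disjoint nonnull subgraphs of $G$ such that
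\begin{enumerate}
\item each $G_i$ is connected, or all its components meet $U$;
\item any two of them are joined by an edge, or both meet $U$;
\item no separation $(A,B)$ of order less than $|U|$ has $U\subseteq V(A)$ and $A$ disjoint from some $G_i$.
\end{enumerate}
Then for every partition of $U$ into nonempty sets $U_1,\dots,U_n$ there are disjoint connected subgraphs $T_1,\dots,T_n$ with $V(T_j)\cap U=U_j$.
\end{theorem}

\begin{lemma}\label{clique}
The last assertion of Theorem~\ref{main} holds whenever $\theta>(hd)^{d+1}+d$ and $\xi\ge(hd)^{d+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{stars} we may assume that there is a free family of $h$ $d$-stars with heads in $X$, one for each vertex of $H$. Let $U$ be its vertex set. We argue as in \cite[Lemma 3.2]{lt}. The branch sets of the controlled minor satisfy condition~3 above, for $(A,B)\in\T$ would contradict freeness and $(B,A)\in\T$ would contradict control. All three conditions survive the deletion of the edges with both ends in $U$.

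For each vertex of $H$, assign the edge-ends at it to distinct vertices of its star. Each edge of $H$ then determines a pair in $U$, and the unused vertices form singleton parts. Theorem~\ref{cliquelink} joins the pairs by disjoint paths that have no internal vertex in $U$ and use no edge of the stars. Extending these paths to the heads gives an $H$-subdivision with all branch vertices in $X$, a contradiction.
\end{proof}

\section{Taming spiders}\label{sec:taming}

A {\em $d$-spider} is the union of $d$ nontrivial paths that share one end, the {\em head}, and are otherwise disjoint. Their other ends are its {\em leaves}. A {\em $U$--$Y$ path} meets $U$ exactly in its first vertex and $Y$ exactly in its last.

The extremal choice in the next lemma is a familiar device for rerouting paths; see \cite{dkw,gst} for related arguments.

\begin{lemma}\label{reroute}
Let $C_1,\dots,C_k$ be disjoint connected subgraphs of a graph that has $k$ disjoint $U$--$Y$ paths. Such paths $P_1,\dots,P_k$ can be chosen so that, for every $i$ and every edge $e$ of $P_i$ not in $C_1\cup\dots\cup C_k$, some component of $P_i-e$ is disjoint from some $C_j$.
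\end{lemma}

\begin{proof}
Choose the paths with as few edges outside $C_1\cup\dots\cup C_k$ as possible, and let $J$ be the union of the paths and the $C_j$. By this choice and Menger's theorem, some set $W$ of fewer than $k$ vertices meets all $U$--$Y$ paths in $J-e$. It meets each of the $k-1$ paths other than $P_i$, so it misses $P_i$. It also misses some $C_j$. If both components of $P_i-e$ met $C_j$, then $(P_i-e)\cup C_j$ would contain a $U$--$Y$ path avoiding $W$.
\end{proof}

A {\em drawing} is a graph embedded in a surface. For a drawing $\Gamma$, a {\em $\Gamma$-disk} is the interior of a closed disk bounded by a cycle of $\Gamma$.

\begin{theorem}\label{tame}
Let $(S,\Omega)$ be a $\rho$-vortex and $\Gamma$ a drawing such that $S\cap\Gamma$ consists of the vertices $\bar\Omega$. Let $D$ be a closed disk that meets $\Gamma$ exactly in $\bar\Omega$, with these vertices in order on its boundary. Let $U$ be the vertex set of $n$ disjoint $d$-stars in $S$, and let $k=nd$. Let $O_1,\dots,O_{k+1}$ be $\Gamma$-disks with $D\subseteq O_1$ and $\bar O_j\subseteq O_{j+1}$, and let $Y\subseteq V(\Gamma)-\bar O_{k+1}$. Suppose that $S\cup\Gamma$ has $k$ disjoint $U$--$Y$ paths.

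Then there are a $\Gamma$-disk $\Lambda$ with $D\subseteq\Lambda\subseteq O_{k+1}$ and at least $n/(\rho+2)$ disjoint $d$-spiders, whose heads are heads of the stars, such that
\begin{enumerate}
\item the spiders lie in $S\cup(\Gamma\cap\bar\Lambda)$ and meet the cycle $\partial\Lambda$ exactly in their leaves;
\item their leaf sets lie in pairwise disjoint intervals of $\partial\Lambda$;
\item all their leaves are joined to $Y$ by disjoint paths of $\Gamma$ that avoid $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $P_1,\dots,P_k$ by Lemma~\ref{reroute} with $C_j=\partial O_j$, and let $y_i$ be the last vertex of $P_i$ in $S$. Every edge $e$ of $\Gamma$ that precedes $y_i$ on $P_i$ lies in $\bar O_k$. Otherwise each component of $P_i-e$ would join $S$ to the complement of $O_k$, and so would meet all of $C_1,\dots,C_k$.

Let $F$ be the union of $D$ and the closures of all these edges. Then $F$ is a connected subset of $O_{k+1}$. Choose a minimal $\Gamma$-disk $\Lambda$ with $F\subseteq\Lambda\subseteq O_{k+1}$, and let $x_i$ be the first vertex of $P_i$ on $\partial\Lambda$. After $y_i$, the path $P_i$ runs in $\Gamma$ and avoids $F$. After $x_i$ it never enters $\Lambda$. For otherwise, as it ends outside $\Lambda$, one of its subpaths would divide $\Lambda$ into two smaller $\Gamma$-disks, one of which contains $F$. So the stars and the initial segments of the $P_i$ up to the $x_i$ form $n$ disjoint $d$-spiders satisfying 1 and~3.

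Number the paths so that $x_1,\dots,x_k$ occur in this order on $\partial\Lambda$. Give each spider the smallest interval of integers that contains the indices of its leaves. We claim that each $j$ lies in at most $\rho+2$ of these intervals. This is clear for $j=1$. For $j>1$, the subpaths $y_1P_1x_1$ and $y_jP_jx_j$ cut the annulus between $\partial D$ and $\partial\Lambda$ into two parts, and cut $\bar\Omega-\{y_1,y_j\}$ into two intervals. Consider a spider that contains neither $x_1$ nor $x_j$, but whose interval contains $j$. It avoids both subpaths and has a leaf in each part of the annulus. It therefore contains a path of $S$ between the two intervals of $\Omega$. There are at most $\rho$ such spiders, which proves the claim.

Coloring the intervals greedily from left to right now splits them into $\rho+2$ classes of pairwise disjoint intervals. The spiders of a largest class satisfy~2.
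\end{proof}

\section{Theorems on surfaces}\label{sec:surfaces}

Throughout this section $\Gamma$ is a {\em $2$-cell} drawing in a surface $\Sigma$, that is, all its regions are open disks. In particular $\Gamma$ is connected. The vertices, edges and regions of a drawing are its {\em atoms}.

The {\em radial drawing} $K$ has the vertices of $\Gamma$ and one new vertex in each region, joined within that region to every occurrence of a vertex on its boundary walk. Each atom of $\Gamma$ is {\em represented} by an atom of $K$: a vertex by itself, a region by its new vertex, and an edge by the region of $K$ containing it.

Let $\T$ be a tangle of order $\theta$ in $\Gamma$ that is {\em respectful}. This means that every simple closed curve $C$ meeting $\Gamma$ only in vertices, fewer than $\theta$ of them, bounds a closed disk $\ins(C)$ such that $(\Gamma\cap\ins(C),\Gamma\cap\overline{\Sigma-\ins(C)})\in\T$. For a closed walk $W$ in $K$ of length less than $2\theta$, let $\ins(W)$ be the union of $W$ and the disks $\ins(C)$ over all cycles $C$ of the subgraph traversed by $W$. This is a closed connected union of atoms of $K$, and its boundary lies in $W$.

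For distinct atoms $a,b$ of $\Gamma$, let $m(a,b)$ be half the least length of such a walk $W$ with the representatives of $a$ and $b$ in $\ins(W)$, or $\theta$ if there is no such walk. With $m(a,a)=0$ this is a metric~\cite[(9.1)]{rs11}, and {\em distance} always refers to it. A vertex is at distance at most $1$ from each incident region. So two vertices on a common region are at distance at most $2$.

A {\em $\lambda$-zone} around a vertex $z$ is a $\Gamma$-disk containing $z$ such that all atoms in its closure are within distance $\lambda$ of $z$. To {\em clear} it is to delete the vertices and edges in the open disk. We need three theorems of Robertson and Seymour.

\begin{theorem}[{\cite[(9.2)]{rs14}}]\label{zone}
If $z$ is a vertex and $2\le\lambda\le\theta-4$, then some $(\lambda+3)$-zone around $z$ contains all atoms within distance $\lambda$ of $z$.
\end{theorem}

\begin{theorem}[{\cite[(7.10)]{rs12}}]\label{clear}
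If $\theta\ge4\lambda+3$, then clearing a $\lambda$-zone leaves a $2$-cell drawing with a respectful tangle of order $\theta-4\lambda-2$ that is conformal with $\T$. Its metric $m'$ satisfies $m(a,b)-4\lambda-2\le m'(a',b')\le m(a,b)$ whenever the new atoms $a',b'$ contain the old atoms $a,b$.
\end{theorem}

Since distances do not increase, several $\lambda$-zones with disjoint closures may be cleared in turn. Each reduces the order and the distances by at most $4\lambda+2$.

\begin{theorem}[{\cite[(3.2)]{rs12}}]\label{link}
For every surface $\Sigma$ and all integers $a,b$ there is $N$ such that the following holds whenever $\theta\ge N$. Take at most $a$ disjoint closed disks, each meeting $\Gamma$ only in a free set of vertices on its boundary. Call these vertices terminals. Suppose that there are at most $b$ terminals, and that the regions containing the interiors of the disks are pairwise at distance at least $N$. If a forest drawn in $\Sigma$ meets the disks exactly in the terminals, then $\Gamma$ has a subforest that contains the terminals and whose components partition them in the same way.
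\end{theorem}

Freeness will always be checked by the following test.

\begin{lemma}\label{far}
Let $P_1,\dots,P_k$ be disjoint paths of $\Gamma$, each having its ends at distance at least $k$. Then their first vertices form a free set.
\end{lemma}

\begin{proof}
Suppose that $(A,B)\in\T$ has order less than $k$ and that $A$ contains the first vertices. Some $P_i$ avoids $V(A\cap B)$, and hence lies in $A$. By \cite[(1.1)]{rs12}, each edge of $A$ lies in $\ins(C)$ for some cycle $C$ of $K$ with $V(C)\cap V(\Gamma)\subseteq V(A\cap B)$. Choose $C$ for an edge of $P_i$. As $P_i$ avoids $C$, it lies in $\ins(C)$. So its ends are at distance less than $k$, a contradiction.
\end{proof}

The next lemma provides zones that can be cut across cheaply. The use of intersecting walks is adapted from the proof of \cite[Lemma 6.1]{lt}.

\begin{lemma}\label{thin}
Let $z$ be a vertex and $2\le\lambda\le\theta-4$. There is a $(\lambda+3)$-zone $\Delta=\Delta(z,\lambda)$ around $z$, containing all vertices within distance $\lambda$ of $z$, with the following property. The midpoints of any two edges of $\partial\Delta$ are joined by an arc whose interior lies in $\Delta$, meets no edge and at most $2\lambda$ vertices of $\Gamma$, and passes through each region at most once.
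\end{lemma}

\begin{proof}
Let $F$ be the union of the sets $\ins(W)$ that contain $z$, over the closed walks $W$ of $K$ of length at most $2\lambda$. Then $F$ is compact and connected, and contains all vertices within distance $\lambda$ of $z$. If an atom of $\Gamma$ meets $\ins(W)$, its representative lies in $\ins(W)$. So by Theorem~\ref{zone} some $(\lambda+3)$-zone around $z$ contains $F$. Let $\Delta$ be a minimal $\Gamma$-disk in this zone that contains $F$.

Let $e$ be an edge of $\partial\Delta$, and let $f$ be the region in $\Delta$ incident with $e$. Then $\bar f$ meets $F$. Indeed, each component of $\Delta-\bar f$ is a smaller $\Gamma$-disk, being bounded by the outer cycle of a block of the plane graph $(\Gamma\cap\bar\Delta)-e$, and so none of them contains $F$. As $e$ avoids $F$, the set $\bar f$ contains a boundary point of $F$. That point lies on one of the walks $W$ defining $F$. Hence $W$ contains the representative of $f$ or one of its neighbors in $K$. For a second edge $e'$, define $f'$ and $W'$ likewise.

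Suppose that $W$ and $W'$ are disjoint. The connected set $W$ avoids the boundary of $\ins(W')$ and contains a point that is not interior to $F$, so it avoids $\ins(W')$. Similarly $W'$ avoids $\ins(W)$. Then $\ins(W)\cap\ins(W')$ is both open and closed, contains $z$, and lies in $\Delta$. This is impossible, since $\Sigma$ is connected.

Thus $K$ has a path between the representatives of $f$ and $f'$ whose internal vertices lie in $W\cup W'$. It contains at most $2\lambda$ vertices of $\Gamma$, all in $\Delta$, and so it lies in $\Delta$. Extend it within $f$ and $f'$ to the midpoints of $e$ and $e'$.
\end{proof}

\section{Excluding a subdivision}\label{sec:proof}

Let $\T$ be a tangle in $G$. A {\em $(\kappa,p)$-layout} of $(G,\T)$ in $\Sigma$ is a $\T$-central segregation of $G$, properly arranged in $\Sigma$, with the following properties.
\begin{itemize}
\item At most $\kappa$ members are designated as {\em vortices}. Each is a $p$-vortex and has at least one node.
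\item Every other member is a {\em cell}. A cell has at most three nodes, and for each node $x$ it contains paths from $x$ to its other nodes that are disjoint except for $x$.
\item The {\em skeleton} $\Gamma$ is the drawing on the nodes obtained by joining every two nodes of each cell along the boundary of its disk. It is $2$-cell, it is a minor of $G$ with each node in its own branch set, and it has a respectful tangle conformal with $\T$.
\end{itemize}
The order of that respectful tangle is the {\em order} of the layout, and distances are measured in its metric. The interior of the disk of a society lies in one region of $\Gamma$, so its nodes are pairwise at distance at most $2$.

The following is the excluded minor theorem \cite[(3.1)]{rs16} in the form stated by Dvo\v{r}\'ak. It is also the form assumed in \cite{lt}. (A vortex without nodes is counted here as a cell.)

\begin{theorem}[{\cite[Theorem 7]{d}}]\label{structure}
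For every graph $L$ there is $\kappa_0$ such that for every positive nondecreasing function $\phi$ there are $\theta_0,\xi_0,\rho_0$ with the following property. Let $\T$ be a tangle of order at least $\theta_0$ in $G$ that controls no $L$-minor. Then for some $Z_0\subseteq V(G)$ with $|Z_0|\le\xi_0$ and some $p\le\rho_0$, the pair $(G-Z_0,\T-Z_0)$ has a $(\kappa_0,p)$-layout of order at least $\phi(p)$ in a surface in which $L$ cannot be drawn.
\end{theorem}

Fix a $(\kappa,p)$-layout of $(G,\T)$. Repeated use of Lemma~\ref{conformal}, together with (T3), gives the following.
\begin{itemize}
\item[($*$)] If clearing zones of $\Gamma$ leaves a drawing $\Gamma'$ whose tangle has order $\theta'$, then no $(A,B)\in\T$ of order less than $\theta'$ has $V(\Gamma')\subseteq V(A)$.
\end{itemize}

Let $\Delta=\Delta(z,\lambda)$ be as in Lemma~\ref{thin}. The interior of the disk of each society is either contained in $\Delta$ or disjoint from it. In the former case we say that the society is {\em inside} $\Delta$. Let $\Omega_\Delta$ be the cyclic order of the nodes on $\partial\Delta$, and let $S_\Delta$ be the union of these nodes and the graphs of the societies inside $\Delta$.

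To {\em absorb} $\Delta$ is to replace the societies inside it by $(S_\Delta,\Omega_\Delta)$. The result is a segregation arranged in $\Sigma$. The new disk is obtained from $\bar\Delta$ by pushing each boundary edge slightly inwards while keeping its ends fixed.

\begin{lemma}\label{absorb}
The society $(S_\Delta,\Omega_\Delta)$ is a $(2\lambda+4+\kappa p)$-vortex.
\end{lemma}

\begin{proof}
A split of $\Omega_\Delta$ into two intervals is given by two edges $e,e'$ of $\partial\Delta$. The arc $\ell$ of Lemma~\ref{thin} divides $\bar\Delta-\ell$ into two sides, one containing each interval. Delete the nodes on $\ell$ and the ends of $e$ and $e'$. The nodes of a cell are pairwise adjacent in $\Gamma$, so no cell inside $\Delta$ retains nodes on both sides.

The nodes of a vortex inside $\Delta$ occur in order on the boundary walk of one region, and $\ell$ crosses that region at most once. So the nodes of the vortex on the two sides lie in complementary intervals. By Menger's theorem we can separate them within the vortex by deleting at most $p$ vertices. We have now deleted at most $2\lambda+4+\kappa p$ vertices, and no path of $S_\Delta$ between the two sides remains.
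\end{proof}

From now on $H$ has maximum degree at most $d$, where $d\ge4$. Call its vertices of degree at least four {\em big}, and let $q$ be their number. An $H$-subdivision is {\em rooted in $X$} if the branch vertices corresponding to the big vertices lie in $X$.

\begin{lemma}\label{build}
Suppose that $H$ can be drawn in $\Sigma$. Let $\kappa,p\ge0$, $\lambda\ge2$ and $\rho=2\lambda+4+\kappa p$. There is an integer $M$ with the following property. Let
\[
(t,n)=(q,1)\qquad\text{or}\qquad(t,n)=(\mf(H,\Sigma),\,q(\rho+2)).
\]
Let $(G,\T)$ have a $(\kappa,p)$-layout in $\Sigma$ of order at least $M$, and let $X\subseteq V(G)$. Let $z_1,\dots,z_t$ be nodes pairwise at distance at least $M$, and let $\Delta_i=\Delta(z_i,\lambda)$. Suppose that for each $i$
\begin{enumerate}
\item every vortex is inside $\Delta_i$ or has all its nodes at distance at least $M$ from $z_i$, and
\item $S_{\Delta_i}$ contains a family of $n$ $d$-stars with heads in $X$ that is free in $\T$.
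\end{enumerate}
Then $G$ has an $H$-subdivision rooted in $X$.
\end{lemma}

\begin{proof}
Attaching a pendant edge to each isolated vertex and subdividing edges changes neither $q$ nor $\mf(H,\Sigma)$. So we may assume that $H$ is simple, is triangle-free and has no isolated vertex. Let $s=|E(H)|$, and note that $t\le q$. Let $N\ge dq+3$ satisfy Theorem~\ref{link} with $a=q+s$ and $b=dq^2+2s$. Put
\begin{gather*}
\mu=\lambda+4dq(\rho+2)+7,\qquad c=q(4\mu+2),\\
R=\mu+c+N,\qquad M=5R+5N(q+s+2).
\end{gather*}
Absorb $\Delta_1,\dots,\Delta_t$, and write $S_i=S_{\Delta_i}$. Let $\Gamma_0\subseteq\Gamma$ consist of the remaining nodes and the edges contributed by the remaining cells.

It suffices to find an $H$-subdivision rooted in $X$ in $\Gamma_0\cup S_1\cup\dots\cup S_t$. Such a subdivision has no triangle, so it uses at most two of the edges contributed by any cell. These edges can be replaced by the paths that the cell provides.

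\medskip\noindent{\bf Step 1: Spiders.}
Fix $i$. Let $U$ be the vertex set of the stars in $S_i$, let $k=nd$, and let $Y$ be the set of nodes at distance more than $R$ from $z_i$. Then $G$ has $k$ disjoint $U$--$Y$ paths. Otherwise some separation $(A,B)$ of order less than $k$ has $Y\subseteq V(A)$ and $U\subseteq V(B)$, and it belongs to $\T$ because $U$ is free. But clearing the $(R+3)$-zone around $z_i$ given by Theorem~\ref{zone} leaves only vertices of $Y$, and a tangle of order at least $M-4R-14\ge k$. This contradicts ($*$).

Consecutive nodes on these paths belong to a common society of the layout. So all nodes on the paths are within distance $R+2$ of $z_i$. Hence the paths avoid the other $S_j$ and all vortices not inside $\Delta_i$. Replacing their passages through the remaining cells by edges, we obtain $k$ disjoint $U$--$Y$ paths in $S_i\cup\Gamma_0$.

For $1\le j\le k+1$, let $O_j$ be a $(\lambda+4j+3)$-zone around $z_i$ containing all atoms within distance $\lambda+4j$ of $z_i$. These are $\Gamma_0$-disks with $\bar\Delta_i\subseteq O_1$ and $\bar O_j\subseteq O_{j+1}$. Theorem~\ref{tame} gives a $\mu$-zone $\Lambda_i$ around $z_i$ and spiders with heads in $X$. Keep one spider if $n=1$, and $q$ spiders otherwise. Let $A_i$ be the set of their leaves. We stop the paths from $A_i$ in conclusion~3 of that theorem at their first vertices in $Y$, and call them {\em tails}.

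\medskip\noindent{\bf Step 2: Free sets.}
Clear $\Lambda_1,\dots,\Lambda_t$ in $\Gamma$. Each $\Lambda_i$ contains the disk of $S_i$, and hence all nodes on $\partial\Delta_i$ and all of $\bar\Delta_i$. So we obtain a drawing $\Gamma'\subseteq\Gamma_0$. Its tangle has order at least $M-c$, and its metric satisfies $m'\ge m-c$. The regions $\Lambda_i$ are pairwise at $m'$-distance at least $N$. The tails from $A_i$ stay within distance $R+2$ of $z_i$, so they avoid the other zones and lie in $\Gamma'$. The ends of each tail are at $m'$-distance at least $R-\mu-c=N\ge|A_i|$. By Lemma~\ref{far}, $A_i$ is free in $\Gamma'$.

As in \cite[(4.3)]{rs12} and \cite{lt}, we reserve one edge of $\Gamma'$ for each edge of $H$. Fix a vertex $x$ of $\Gamma'$. The boundary of a zone from Theorem~\ref{zone} supplies a vertex $y$ with $m'(x,y)\ge5N(q+s+1)$. Along a path from $x$ to $y$ the distance from $x$ changes by at most $2$ at each step. So for $1\le j\le q+s$ the path has an edge $u_jv_j$ with $|m'(x,u_j)-5Nj|\le1$. The set $\{u_j,v_j\}$ is free, by Lemma~\ref{far} applied to the two remaining pieces of the path.

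Let $f_j$ be a region of $\Gamma'$ incident with $u_jv_j$. The $f_j$ are pairwise at distance at least $5N-4\ge2N$, so each $\Lambda_i$ is at distance less than $N$ from at most one of them. After renumbering, the regions $\Lambda_1,\dots,\Lambda_t,f_1,\dots,f_s$ are pairwise at distance at least $N$. In their closures choose closed disks that meet $\Gamma'$ exactly in $A_1,\dots,A_t,\{u_1,v_1\},\dots,\{u_s,v_s\}$, respectively. These disks satisfy the hypotheses of Theorem~\ref{link}.

\medskip\noindent{\bf Step 3: Linking.}
If $n=1$, draw $H$ in $\Sigma$ and put a small disk around each big vertex. Otherwise draw $H$ with $t=\mf(H,\Sigma)$ regions that together are incident with all big vertices, and assign each big vertex to one such region incident with it. In each of these regions draw a tree having the assigned vertices among its leaves, and thicken it slightly to a disk. In both cases we obtain $t$ disjoint disks. They meet $H$ in disjoint stars centered at the big vertices, and the ends of each star are consecutive on the boundary of its disk. Add a small disk around the midpoint of each edge of $H$.

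A homeomorphism of $\Sigma$ carries these $t+s$ disks to those of Step~2. Now slide the points where $H$ crosses their boundaries. On the disk for the $j$-th edge, move the two points to $u_j$ and $v_j$. On the other disks, move the points of each star to leaves of a single spider, using different spiders for different stars. This preserves the cyclic order, because the leaf sets of the spiders occupy disjoint intervals.

The part of $H$ outside the interiors of the disks is a forest. Each component is either an arc from a leaf of a spider to an end of a reserved edge, or a star joining a vertex of $H$ of degree at most three to ends of reserved edges. Add the unused leaves as isolated vertices. Theorem~\ref{link} gives a subforest of $\Gamma'$ that partitions the terminals in the same way. A tree with at most three terminals has a vertex joined to them by paths, possibly trivial, that are otherwise disjoint. Hence this subforest, the reserved edges and the spiders together contain an $H$-subdivision rooted in $X$.
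\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There are finitely many choices for $H$, and the statement persists when the constants increase. So we may fix $H$. By Lemma~\ref{clique} we may assume that $d\ge4$ and that $\T$ controls no $L$-minor, where $L=K_{\lfloor3dh/2\rfloor}$.

Let $\kappa_0$ be given by Theorem~\ref{structure}, and let $\kappa=q+\kappa_0$. There are finitely many surfaces in which $L$ cannot be drawn; let $g$ bound their genera. Choose a function $M(p,\lambda)\ge\lambda+4$, nondecreasing in both variables, that satisfies Lemma~\ref{build} for $(\kappa_0,p)$-layouts in each of these surfaces in which $H$ can be drawn. Define the following nondecreasing functions of $p$:
\begin{gather*}
\lambda_0=M(p,2)+2,\qquad\lambda_{j+1}=\lambda_j+2M(p,\lambda_j),\\
\rho^*=2\lambda_\kappa+4+\kappa_0p,\qquad
\xi^*=\kappa\,\bigl(dq(\rho^*+2)\bigr)^{d+1},\\
\phi=M(p,\lambda_\kappa)+\kappa(4\lambda_\kappa+14)+\xi^*+2\rho^*+d+2.
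\end{gather*}
Let $\theta_0,\xi_0,\rho_0$ be given by Theorem~\ref{structure} for this $\phi$. In addition to the bounds in Lemma~\ref{clique}, we require
\[
\theta\ge\theta_0+\xi_0+\phi(\rho_0),\qquad
\xi\ge\xi_0+\xi^*(\rho_0),\qquad
\rho\ge\rho_0+\rho^*(\rho_0).
\]

Theorem~\ref{structure} gives $Z_0$, $p$ and a layout in a surface $\Sigma$. If $H$ cannot be drawn in $\Sigma$, then 2(a) holds, so assume that it can. Replace $G,\T,X$ by $G-Z_0,\T-Z_0,X-Z_0$. From here on the functions above are evaluated at this $p$. It remains to reach outcome 1 or 2(b) by deleting at most $\xi^*$ further vertices.

Choose a maximal set $X_0$ of $d$-free nodes in $X$ that are at distance at least $M(p,2)$ from each other and from all nodes of vortices. By Lemma~\ref{stars} with $n=1$, each $z\in X_0$ is the head of a free $d$-star. This star lies in $S_{\Delta(z,2)}$, because every society containing $z$ is inside $\Delta(z,2)$. So $|X_0|<q$, by Lemma~\ref{build} with $(t,n)=(q,1)$. In particular $q\ge1$.

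Take as {\em centers} the members of $X_0$ and one node of each vortex. There are at most $\kappa$ centers, and the following holds with $\lambda=\lambda_0$.
\begin{itemize}
\item[($**$)] Each $d$-free node in $X$ is within distance $\lambda$ of a center, and for each vortex some center is within distance $\lambda$ of all its nodes.
\end{itemize}
If ($**$) holds with $\lambda_j$ and two centers are at distance less than $2M(p,\lambda_j)$, discard one of them. Then ($**$) holds with $\lambda_{j+1}$. We end with some $\lambda\le\lambda_\kappa$ and centers $z_1,\dots,z_t$ that satisfy ($**$) and are pairwise at distance at least $2M(p,\lambda)$.

The zones $\Delta_i=\Delta(z_i,\lambda)$ have disjoint closures. Each vortex is inside one of them, and its nodes are at distance at least $M(p,\lambda)$ from the other centers. Absorb the zones. By Lemma~\ref{absorb} we obtain a properly arranged segregation $\Se$ that consists of cells and $\rho^*$-vortices $(S_1,\Omega_1),\dots,(S_t,\Omega_t)$.

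Put $X_i=X\cap(V(S_i)-\bar\Omega_i)$. In the original layout, a vertex of a cell that is not a node is not $d$-free, because $d\ge4$ and the layout is $\T$-central. So by ($**$) every $d$-free vertex of $X$ lies in some $X_i$.

Call $i$ {\em rich} if there is a free family of $q(\rho^*+2)$ $d$-stars with heads in $X_i$. Such stars lie in $S_i$. By Lemma~\ref{build}, fewer than $\mf(H,\Sigma)$ indices are rich. For every other index $i$, Lemma~\ref{stars} gives a set $Z_i$ such that no vertex of $X_i-Z_i$ is $d$-free in $\T-Z_i$. Let $Z$ be the union of these sets. Then $|Z|\le\xi^*$, and each vertex of $X-Z$ that is $d$-free in $\T-Z$ lies in $X_i$ for some rich $i$.

If no index is rich, outcome 1 holds. Otherwise $\mf(H,\Sigma)\ge2$. Delete $Z$ from all members of $\Se$. Let $\Se_1$ consist of what remains of the cells, $\Se_2$ of what remains of the $(S_i,\Omega_i)$, and $\Se_2'$ of the members of $\Se_2$ with rich index. This gives 2(b), once we check centrality.

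The nodes of $\Se$ are the vertices of the drawing obtained from $\Gamma$ by clearing $\Delta_1,\dots,\Delta_t$. The tangle of that drawing has order at least
\[
\phi-\kappa(4\lambda+14)>|Z|+2\rho^*+1.
\]
By ($*$), no $(A,B)\in\T-Z$ of order at most $2\rho^*+1$ has all the nodes of $\Se_1\cup\Se_2$ in $A$. Every society with at most three nodes is a $\rho^*$-vortex. So Lemma~\ref{central} shows that $\Se_1\cup\Se_2$ is $(\T-Z)$-central.
\end{proof}

\end{document}
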